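\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thml}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\hd}{\hat d}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Locating the weighted center in linear time]{Locating the Weighted Center of a Gromov Hyperbolic Graph in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a graph $G$ with nonnegative vertex weights $\pi$, a center is a vertex $c$ that minimizes $\max_v \pi(v)d(c,v)$. For $\delta$-hyperbolic graphs with $n$ vertices and $m$ edges, Ducoffe (2026) showed how to enclose all the centers in a ball of radius $124\delta+21$ in $\cO(\delta m\log^2 n)$ time, if $\delta$ is known. We obtain radius $(4+\varepsilon)\delta+1$ in $\cO(m)$ time, for every fixed $\varepsilon>0$, and radius $4\delta+1$ in $\cO(m\log(\delta+2))$ time. The algorithms are deterministic and need no information about $\delta$. The factor $4$ is optimal: we construct graphs whose center, even for unit weights, fits in no ball of radius less than $4\delta-\cO(\sqrt\delta)$. Faster exact algorithms follow for hyperbolic graphs that have bounded degree, or are weakly bridged, Helly, or bipartite Helly.
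\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{Problem considered.}
All graphs $G=(V,E)$ are finite, simple, connected and undirected, with $n$ vertices, $m$ edges of unit length, and shortest-path metric $d=d_G$. A \emph{profile} is a map $\pi:V\to\mathbb{R}_{\ge0}$ that is not identically zero. It is \emph{binary} if its values belong to $\{0,1\}$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Weighted Center}\\
\textbf{Input:} A graph $G$ and a profile $\pi$ on $G$.\\
\textbf{Output:} A minimizer of the function $r_\pi(x)=\max_{v\in V}\pi(v)d(x,v)$ over $x\in V$.
\end{minipage}}
\medskip

The minimizers are the \emph{centers}, and they form the set $C_\pi(G)$. A truly subquadratic algorithm for finding one would refute the Hitting Set Conjecture~\cite{AVW}, already for unit weights on sparse graphs of Gromov hyperbolicity at most $1$ (see~\cite{DG}). We therefore look for a small ball $B_\rho(x)=\{y:d(x,y)\le\rho\}$ that contains $C_\pi(G)$. Such a ball is also the starting point of several exact algorithms on more structured graphs.

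\head{Related work.}
On trees, the problem was solved in $\cO(n\log n)$ time by Kariv and Hakimi~\cite{KH}, then in $\cO(n)$ time by Megiddo~\cite{Meg}. For binary profiles on $\delta$-hyperbolic graphs, Chepoi, Dragan, Estellon, Habib and Vax\`es~\cite{CDEHV} enclosed the centers in a ball of radius $5\delta+1$ in $\cO(m)$ time. For unit weights, Dragan and Guarnera~\cite{DG} reached radius $4\delta+1$ in $\cO(\delta m)$ time. Both algorithms return the middle of a path between two far-apart vertices, a choice that is specific to equal weights.

Arbitrary profiles on hyperbolic graphs were studied by Chalopin, Chepoi, Dragan, Ducoffe and Vax\`es~\cite{CCDDV}, who proved that a vertex minimizing $r_\pi$ in its own ball of radius $4\delta+1$ is a center. The closest work to ours, and to our knowledge the state of the art, is Theorem~1 of Ducoffe~\cite{Duc}. It gives radius $12\delta\log n+4\delta+11$ in $\cO(m)$ time, through a tree embedding, and radius $124\delta+21$ in $\cO(\delta m\log^2n)$ time, through a reduction to binary profiles. The second algorithm must be given $\delta$, or an upper bound that then replaces $\delta$ in the guarantee.

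\head{Our contributions.}
We improve both parts of that theorem at once.

\begin{thml}\label{th:main}
Let $G$ be a graph of hyperbolicity $\delta$, and let $\pi$ be a profile. Deterministically, and without knowing $\delta$, one can compute a vertex $x$ such that:
\begin{enumerate}
\item\label{it:linear} $C_\pi(G)\subseteq B_{(4+\varepsilon)\delta+1}(x)$, in $\cO(m\log(2/\varepsilon))$ time, for any given $0<\varepsilon\le1$;
\item\label{it:log} $C_\pi(G)\subseteq B_{4\delta+1}(x)$, in $\cO(m\log(\delta+2))$ time;
\item\label{it:binary} $C_\pi(G)\subseteq B_{4\delta+1}(x)$, in $\cO(m)$ time, if $\pi$ is binary.
\end{enumerate}
The constants hidden in the running times are absolute.
\end{thml}

Table~\ref{tab} compares these bounds with the earlier ones. For $\varepsilon<1$, part~(\ref{it:linear}) has a smaller leading constant than the linear-time bound that was known for unit weights.

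\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Profile & Radius & Running time & Ref.\\
\hline\hline
binary & $5\delta+1$ & $\cO(m)$ & \cite{CDEHV}\\
unit & $4\delta+1$ & $\cO(\delta m)$ & \cite{DG}\\
arbitrary & $12\delta\log n+4\delta+11$ & $\cO(m)$ & \cite{Duc}\\
arbitrary & $124\delta+21$ & $\cO(\delta m\log^2n)$ & \cite{Duc}\\
\hline
arbitrary & $(4+\varepsilon)\delta+1$, $\varepsilon$ fixed & $\cO(m)$ & Theorem~\ref{th:main}(\ref{it:linear})\\
arbitrary & $4\delta+1$ & $\cO(m\log(\delta+2))$ & Theorem~\ref{th:main}(\ref{it:log})\\
binary & $4\delta+1$ & $\cO(m)$ & Theorem~\ref{th:main}(\ref{it:binary})\\
\hline
\end{tabular}
\vspace{5pt}
\caption{Enclosing the centers of a $\delta$-hyperbolic graph in a ball.}
\label{tab}
\end{table}

The proof starts from a halving step. If the centers lie in $B_\rho(x)$, then walking about $\rho/2$ steps from $x$ towards a weighted farthest vertex leads to a ball of radius $\lceil\rho/2\rceil+2\delta$ that still contains them. This is a hyperbolic counterpart of two Euclidean ideas: moving towards a farthest point~\cite{BC}, and enclosing the intersection of two balls in a smaller ball~\cite{BLS}. Repeating the step costs $\cO(m\log n)$ time, and our main task is to remove the logarithm. We perform the step at scale $k$ with error $\cO(k)$, using only $\cO(n/k)$ weighted vertices and a few local searches. The searches are placed so that every edge pays for a constant number of scales.

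Our second result shows that no algorithm, however slow, can lower the factor $4$.

\begin{thml}\label{th:lower}
There are graphs of arbitrarily large hyperbolicity $\delta$ in which, for the profile $\pi\equiv1$, every ball that contains all the centers has radius at least $4\delta-\cO(\sqrt\delta)$.
\end{thml}

Finally, Theorem~\ref{th:main} speeds up several exact algorithms from~\cite{Duc}. For instance, \textsc{Weighted Center} becomes solvable in linear time on graphs of bounded hyperbolicity that have bounded degree or are weakly bridged.

\head{Organization of the paper.}
Sec.~\ref{prelim} collects the metric tools. Theorems~\ref{th:main} and~\ref{th:lower} are proved in Sec.~\ref{approx} and Sec.~\ref{lower}. The exact algorithms are derived in Sec.~\ref{exact}, and Sec.~\ref{persp} lists open questions.

\section{Preliminaries}\label{prelim}

We write $I(u,v)$ for the set of vertices on shortest $(u,v)$-paths, and BFS for breadth-first search. Our model is the RAM with logarithmic words, with unit-cost arithmetic operations and comparisons on weights. Two classical algorithms are used as black boxes. A linear program with two variables and $n$ constraints can be solved in deterministic $\cO(n)$ time~\cite{Meg}. A rooted tree can be preprocessed in deterministic $\cO(n)$ time so that the ancestor of any vertex at any given depth is found in constant time~\cite{BF}.

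\head{Radius functions.}
Let $S=\Supp(\pi)=\{u:\pi(u)>0\}$ and $R=\rad_\pi(G)=\min_x r_\pi(x)$. If $|S|=1$, then $C_\pi(G)=S$. We thus assume $|S|\ge2$, so that $R>0$. Let $F_\pi(x)$ be the set of all $v\in S$ such that $\pi(v)d(x,v)=r_\pi(x)$. Every center $c$ satisfies $d(c,u)\le R/\pi(u)$ for all $u\in S$. Since $R\le r_\pi(x)$, it follows that
\begin{equation}\label{eq:far}
C_\pi(G)\subseteq B_{d(x,v)}(v)\qquad\text{for all }x\in V\text{ and }v\in F_\pi(x).
\end{equation}

\head{$\delta$-hyperbolic graphs and their properties.}
Throughout, $\delta$ denotes the \emph{hyperbolicity} of $G$~\cite{Gro}, that is, the least number such that all vertices $u,v,x,y$ satisfy
\begin{equation}\label{eq:four}
d(u,v)+d(x,y)\le\max\{d(u,x)+d(v,y),\ d(u,y)+d(v,x)\}+2\delta .
\end{equation}
Thus $2\delta$ is an integer and $0\le\delta\le n$. The next three lemmas use standard arguments (compare~\cite{CDEHV,DG,CCDDV}); the first one is essentially Lemma~1 of~\cite{DG}.

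\begin{lemma}\label{lem:basic}
If $y\in I(a,b)$, then for every vertex $u$,
\[
d(y,u)\le\max\{d(a,u)-d(a,y),\ d(b,u)-d(b,y)\}+2\delta .
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:four} to $d(y,u)+d(a,b)$, and subtract $d(a,b)=d(a,y)+d(b,y)$.
\end{proof}

\begin{lemma}\label{lem:proj}
Let $P$ be a shortest path, and let $a$ be a vertex of $P$ closest to a vertex $u$. Then $d(u,b)\ge d(u,a)+d(a,b)-4\delta-1$ for every vertex $b$ of $P$.
\end{lemma}
\begin{proof}
This is clear if $d(a,b)\le2\delta$. Otherwise, take $y$ on $P$ between $a$ and $b$ with $d(a,y)=2\delta+1$. By Lemma~\ref{lem:basic},
$d(u,a)\le d(u,y)\le\max\{d(u,a)-1,\ d(u,b)-d(a,b)+4\delta+1\}$.
So the second term of the maximum is at least $d(u,a)$.
\end{proof}

\begin{lemma}\label{lem:violated}
If $d(y,c)\ge6\delta+2$ for some center $c$, then $d(y,u)>R/\pi(u)+2\delta$ for some $u\in S$.
\end{lemma}
\begin{proof}
Take $z\in I(c,y)$ with $d(c,z)=2\delta+1$, so that $d(y,z)\ge4\delta+1$. If the conclusion fails, then Lemma~\ref{lem:basic} gives $d(z,u)\le R/\pi(u)-1$ for all $u\in S$. Hence $r_\pi(z)<R$, which is impossible.
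\end{proof}

\head{Gromov products.}
Fix a BFS tree $T$ with an arbitrary root $o$. The \emph{level} of $u$ is $|u|=d(o,u)$. For an integer $\ell\ge0$, let $u^\ell$ be the ancestor of $u$ at level $\min\{\ell,|u|\}$; a vertex counts as its own ancestor. The \emph{Gromov product} is $(u|v)=\frac12(|u|+|v|-d(u,v))$. It has the following properties.
\begin{itemize}
\item[(G1)] $0\le(u|v)\le\min\{|u|,|v|\}$ and $(u|v)\ge|u|-d(u,v)$.
\item[(G2)] $(u^\ell|u)=\min\{\ell,|u|\}$ and $(u^\ell|v)\le(u|v)$.
\item[(G3)] $(u|w)\ge\min\{(u|v),(v|w)\}-\delta$. Consequently, $(u_0|u_j)\ge\min_{i<j}(u_i|u_{i+1})-2\delta$ for every sequence $u_0,\dots,u_j$ with $1\le j\le4$.
\item[(G4)] Every $y\in I(u,v)$ satisfies $(u|v)\le|y|\le\max\{|u|,|v|\}+2\delta$.
\end{itemize}
The first inequality of (G3) is a rewriting of \eqref{eq:four}, and the upper bound in (G4) comes from Lemma~\ref{lem:basic}. The rest follows from the triangle inequality.

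\section{Approximation algorithms for $\delta$-hyperbolic graphs}\label{approx}

There are three stages. In Sec.~\ref{coarse} we find a vertex at distance $\cO(\delta+1)$ from every center. As $\delta$ is unknown, this does not yet provide a numerical radius, and we compute one in Sec.~\ref{certify}. The resulting ball is shrunk in Sec.~\ref{shrink}.

\subsection{Approaching the center in linear time}\label{coarse}

The constant in the next statement has no effect on the final radius, so we do not optimize it.

\begin{theorem}\label{th:coarse}
Without knowing $\delta$, one can compute in $\cO(m)$ time a vertex at distance at most $1050\max\{1,2\delta\}$ from every center.
\end{theorem}

Roughly, a current vertex $x$ makes moves of geometrically decreasing lengths towards approximately farthest vertices. To estimate $d(x,u)$, we estimate $(u|x)$, which is about the level where the root paths of $u$ and $x$ separate; this way of approximating distances appears in~\cite{CDHVA}. Separations close to $x$ are detected at a constant number of levels, called checkpoints. Earlier separations are read from labels, which are computed once and are accurate enough for all later scales.

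\begin{proof}[Proof of Theorem~\ref{th:coarse}]
Let $K$ be the least power of two with $K\ge n$. The \emph{scales} are $k=K,K/2,\dots,1$. We put $\sigma_k=300k$, and write $\sigma$ when $k$ is understood.

\head{Preprocessing.}
We compute $T$, its ancestor structure, and the list of vertices of each level. We also compute the numbers $\mu_j=\sum_{|u|=j}(1+\deg u)$ and their prefix sums, where $\mu_j=0$ if there is no level $j$. Note that $\sum_j\mu_j=\cO(m)$.

An Euler tour of $T$ is a walk with $2n-1$ terms that visits every vertex. For each scale $k$, cut it into consecutive blocks of $k$ terms, the last one possibly shorter. Let the list $N_k$ contain one vertex of maximum weight from each block. Then
\begin{equation}\label{eq:net}
\text{for every $u\in V$, some $u'\in N_k$ satisfies $d(u,u')\le k$ and $\pi(u')\ge\pi(u)$.}
\end{equation}
We have $|N_k|=\cO(n/k)$. Since $N_{2k}$ is obtained by scanning $N_k$, all the lists are built in $\cO(n)$ time.

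\head{The main procedure.}
Set $x_K=o$ and $a_{2K}=0$, and give the root the label $p(o)=0$. For each scale $k$ in decreasing order, \emph{phase $k$} consists of two steps.
\begin{enumerate}
\item \emph{Labeling.} Let $a_k=\max\{0,|x_k|-6\sigma\}$. If $a_k>0$, let $y=(x_k)^{a_k}$, and run a BFS from $y$ in the subgraph induced by the levels in $[a_{2k}-\sigma,a_k+\sigma]$. Write $d'$ for the distance in this subgraph, possibly infinite. For all $z$ with $a_{2k}<|z|\le a_k$, by increasing level, set
\[
p(z)=\max\bigl\{p(\text{parent of }z),\ \tfrac12(|y|+|z|-d'(y,z))\bigr\}.
\]
\item \emph{Moving.} Starting from $x_k$, make two successive moves as defined below. Call $x_{k/2}$ the vertex reached.
\end{enumerate}
The output is the vertex $x_{1/2}$ reached at the end of phase $1$.

We now define a \emph{move} from a vertex $x$ during phase $k$. Write $a=a_k$. The \emph{cost} of a level $\ell$ is $\sum_{|j-\ell|\le4k}\mu_j$. For every integer $i\ge1$ with $a+20ki\le|x|$, we select the cheaper of the two levels
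\[
a+20ki-10k\qquad\text{and}\qquad a+20ki,
\]
breaking ties arbitrarily, and we call it a \emph{checkpoint}. For each checkpoint $\ell$, we compute $B_{4k}(x^\ell)$ by a truncated BFS. A vertex $u$ \emph{passes} $\ell$ if $|u|\ge\ell$ and $u^\ell\in B_{4k}(x^\ell)$. Define
\[
g(u)=\begin{cases}
\text{the largest checkpoint passed by $u$,}&\text{if there is one,}\\
p(u^a),&\text{otherwise,}
\end{cases}
\]
and $\hd(u)=|x|+|u|-2g(u)$. These values are computed only for $u\in N_k$. We choose $v\in N_k$ maximizing $\pi(v)(\hd(v)+5k)$. The move ends at
\[
x'=\begin{cases}
x^{|x|-\sigma},&\text{if }g(v)\le|x|-\sigma\quad\text{(first type)},\\
v^{\,2g(v)-|x|+\sigma},&\text{otherwise}\quad\text{(second type)}.
\end{cases}
\]

The first claim does not involve hyperbolicity. It holds at all scales, including those below $\delta$.

\begin{claim}\label{cl:valid}
The procedure is well defined, and in phase $k$:
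\begin{itemize}
\item[(a)] $a_{2k}\le a_k\le a_{2k}+10\sigma$, and after the labeling step, $0\le p(z)\le a_k$ whenever $|z|\le a_k$;
\item[(b)] the start $x$ of each move satisfies $a_k\le|x|\le a_k+7\sigma$, and $a_k\le|x|-5\sigma$ if $a_k>0$;
\item[(c)] each move changes the level by at most $\sigma$, and $d(x,x')\le\sigma+4k$;
\item[(d)] for a move of the second type, $d(x',v)=\max\{0,\hd(v)-\sigma\}$.
\end{itemize}
\end{claim}
We use induction along the execution. Part (a) is trivial for $k=K$. For $k<K$, part (c) of the previous phase shows that $|x_k|$ and $|x_{2k}|$ differ by at most $4\sigma$. Thus $(|x_k|-6\sigma)-(|x_{2k}|-12\sigma)$ lies in $[2\sigma,10\sigma]$, which gives the bounds on $a_k$. The bounds on $p$ then follow from its definition. Part (b) holds because $|x|$ and $|x_k|$ differ by at most $\sigma$.

For a move of the first type, $|x|-\sigma\ge g(v)\ge0$, and (c) is clear. Consider a move of the second type, and write $g=g(v)>|x|-\sigma$. If $v$ passes no checkpoint, then $g\le a_k$, so (b) forces $a_k=0$ and $g=0$. Whether or not $v$ passes a checkpoint, $g$ is therefore an integer with $0\le g\le\min\{|x|,|v|\}$ and $d(x^g,v^g)\le4k$. Put $\ell'=2g-|x|+\sigma$. Then
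$|x|-\sigma<g\le|x'|\le\ell'\le|x|+\sigma$, and
\[
d(x,x')\le(|x|-g)+4k+(\ell'-g)=\sigma+4k.
\]
Finally, $|v|-\ell'=\hd(v)-\sigma$, which gives (d). $\diamond$

\head{Correctness.}
Fix any center $c$. Call a scale $k$ \emph{good} if $k\ge\delta$ and $d(x_{k'},c)\le3\sigma_{k'}$ for all scales $k'\ge k$. The scale $K$ is good. We first show that the errors in the labels do not accumulate from phase to phase.

\begin{claim}\label{cl:labels}
If $k$ is good, then every vertex $u$ satisfies
\[
\min\{(u|c),a_k\}-2\delta\le p(u^{a_k})\le(u|c)+\delta .
\]
\end{claim}
This is trivial if $a_k=0$, and in particular if $k=K$. Assume $a_k>0$ and, by induction, that the claim holds for $2k$. By (G1), $(x_k|c)\ge|x_k|-3\sigma\ge a_k$. Let $y=(x_k)^{a_k}$ and $z=u^{a_k}$.

The label $p(z)$ is the maximum of $p(u^{a_{2k}})$ and of the numbers $\frac12(|y|+|z'|-d'(y,z'))$, where $z'$ ranges over the ancestors of $z$ with $|z'|>a_{2k}$. As $d'\ge d$, each of these numbers is at most $(y|z')$. By (G1)--(G3),
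\[
(y|z')\le\min\{(u|x_k),a_k\}\le\min\{(u|x_k),(x_k|c)\}\le(u|c)+\delta .
\]
This proves the upper bound.

Put $\lambda=\min\{(u|c),a_k\}$. If $\lambda\le a_{2k}$, then $p(z)\ge p(u^{a_{2k}})\ge\lambda-2\delta$ by induction. Otherwise $|z|\ge\lambda>a_{2k}$. Consecutive terms of the sequence $z,u,c,x_k,y$ have Gromov product at least $\lambda$, so $(y|z)\ge\lambda-2\delta$ by (G3). By (G4), every shortest $(y,z)$-path stays within the levels in $[a_{2k}-2\delta,a_k+2\delta]$. Since $2\delta\le\sigma$, we get $d'(y,z)=d(y,z)$. Hence $p(z)\ge(y|z)\ge\lambda-2\delta$. $\diamond$

\begin{claim}\label{cl:estimates}
Let $k$ be good, and consider a move of phase $k$ from a vertex $x$ with $d(x,c)\le3\sigma$. Then $d(x,u)-4k\le\hd(u)\le d(x,u)+60k$ for every vertex $u$.
\end{claim}
We must show that $(u|x)-30k\le g(u)\le(u|x)+2k$. Note that $(x|c)\ge a$, by (G1) and Claim~\ref{cl:valid}(b).

If $u$ passes a checkpoint $\ell$, then $(u|x)\ge(u^\ell|x^\ell)\ge\ell-2k$ by (G2). If it passes none, then $g(u)\le\min\{(u|c)+\delta,a\}$ by Claims~\ref{cl:labels} and~\ref{cl:valid}(a). In this case (G3) gives $(u|x)\ge\min\{(u|c),a\}-\delta\ge g(u)-2\delta$. The upper bound on $g(u)$ follows in both cases.

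For the lower bound, observe that $u$ passes every checkpoint $\ell\le(u|x)$. Indeed, $|u|\ge\ell$, and (G3) for the sequence $u^\ell,u,x,x^\ell$ gives $(u^\ell|x^\ell)\ge\ell-2\delta$, that is, $d(u^\ell,x^\ell)\le4\delta\le4k$. Consecutive checkpoints differ by at most $30k$, and the last one exceeds $|x|-30k$. So, if some checkpoint is at most $(u|x)$, then $g(u)\ge(u|x)-30k$. Otherwise $(u|x)<a+20k$. We always have $g(u)\ge p(u^a)$, because checkpoints exceed $a$. Moreover, $(u|c)\ge\min\{(u|x),a\}-\delta$ by (G3). Claim~\ref{cl:labels} now yields
$g(u)\ge\min\{(u|x),a\}-3\delta\ge(u|x)-23k$. $\diamond$

\begin{claim}\label{cl:move}
Under the hypotheses of Claim~\ref{cl:estimates}, $d(x',c)\le\max\{\sigma,\ d(x,c)-\sigma\}+71k$.
\end{claim}
For $u$ and $u'$ as in \eqref{eq:net}, Claim~\ref{cl:estimates} gives $\pi(u)d(x,u)\le\pi(u')(\hd(u')+5k)$. By the choice of $v$, we obtain $\pi(v)(\hd(v)+5k)\ge r_\pi(x)\ge R>0$. Therefore $v\in S$ and
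\[
d(c,v)\le\hd(v)+5k .
\]
If the move has the second type and $\hd(v)\le\sigma$, then $x'=v$ and we are done. In all other cases,
\[
d(x',v)\le\hd(v)-\sigma+6k .
\]
For the second type, this follows from Claim~\ref{cl:valid}(d). For the first type, (G3) gives $(x'|v)\ge\min\{|x|-\sigma,(x|v)\}-\delta\ge g(v)-3k$, and we substitute this in $d(x',v)=|x|-\sigma+|v|-2(x'|v)$. Now \eqref{eq:four} and Claim~\ref{cl:valid}(c) imply
\begin{align*}
d(x',c)+d(x,v)&\le\max\{d(x',x)+d(c,v),\ d(x',v)+d(x,c)\}+2\delta\\
&\le\hd(v)+\max\{\sigma+9k,\ d(x,c)-\sigma+6k\}+2k .
\end{align*}
We conclude by using $d(x,v)\ge\hd(v)-60k$. $\diamond$

\smallskip
At a good scale $k$, the distance to $c$ is initially at most $900k$. By Claim~\ref{cl:move}, it is at most $671k$ after one move, and at most $442k\le3\sigma_{k/2}$ after two. By induction, all scales $k\ge\delta$ are good. Let $k^*\le\max\{1,2\delta\}$ be the least of them. By Claim~\ref{cl:valid}(c), the phases after $k^*$ displace the current vertex by at most $\sum_{k<k^*}608k\le608k^*$ in total, where the sum is over scales. Thus $d(x_{1/2},c)\le1050k^*$.

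\head{Runtime analysis.}
By Claim~\ref{cl:valid}(b), a move has at most $7\sigma/(20k)=105$ checkpoints. We store their balls in $105$ arrays with time stamps, allocated once, and we also use time stamps for the labeling searches. Each value $g(u)$ then takes constant time. Apart from the labeling steps and the truncated searches, phase $k$ thus takes $\cO(n/k)$ time, which sums to $\cO(n)$.

To account for the remaining work, let $L=|x_{1/2}|$ be the level of the output, and set
\[
A_k=\{j\in\mathbb{Z}:\ k\le|j-L|\le21\sigma_k\},\qquad \mu(A_k)=\sum_{j\in A_k}\mu_j .
\]
By Claim~\ref{cl:valid}(c), $|x_k|$ differs from $L$ by at most $2\sigma(1+\frac12+\cdots)=4\sigma$.

If $a_k>0$, then $a_k\in[L-10\sigma,L-2\sigma]$. By Claim~\ref{cl:valid}(a), the labeling step only processes vertices with levels in $[L-21\sigma,L-\sigma]\subseteq A_k$. So it takes $\cO(1+\mu(A_k))$ time.

The truncated BFS at a checkpoint takes time linear in the cost of that checkpoint. Its two candidate levels lie in $[|x_k|-6\sigma,|x_k|+\sigma]$, and hence within $10\sigma$ of $L$. As they are $10k$ apart, one of them, say $\ell$, satisfies $|\ell-L|\ge5k$. All integers in $[\ell-4k,\ell+4k]$ belong to $A_k$, so the cost of $\ell$ is at most $\mu(A_k)$. The algorithm does not know $L$, but the candidate it selects costs no more than $\ell$.

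The remaining work of phase $k$ is therefore $\cO(1+\mu(A_k))$. A level $j$ belongs to $A_k$ only if $|j-L|/6300\le k\le|j-L|$, which holds for at most $13$ scales. Hence $\sum_k\mu(A_k)=\cO(m)$.
\end{proof}

\subsection{Computing an enclosing ball}\label{certify}

By an \emph{enclosing ball} we mean an explicit pair $(x,\rho)$, with $\rho$ a nonnegative integer, such that $C_\pi(G)\subseteq B_\rho(x)$. We obtain enclosing balls by intersecting two larger ones.

\begin{lemma}\label{lem:lens}
Let $(u,a)$ and $(v,b)$ be enclosing balls, and let $\omega=a+b-d(u,v)$. Without knowing $\delta$, one can compute in $\cO(m)$ time an enclosing ball of radius at most $\lceil\omega/2\rceil+2\delta$.
\end{lemma}
\begin{proof}
Let $X=B_a(u)\cap B_b(v)$, which contains $C_\pi(G)$, and let $t=a-\lceil\omega/2\rceil$. If $t<0$, then $a<\lceil\omega/2\rceil$, and we take $x=u$. If $t>d(u,v)$, then $b<\lfloor\omega/2\rfloor$, and we take $x=v$. Otherwise, we take $x\in I(u,v)$ with $d(u,x)=t$. In this last case, Lemma~\ref{lem:basic} shows that every $z\in X$ satisfies
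\[
d(x,z)\le\max\{a-t,\ b-d(u,v)+t\}+2\delta=\lceil\omega/2\rceil+2\delta .
\]
In all cases we return $x$ and $\rho=\max_{z\in X}d(x,z)$. Three BFS, from $u$, $v$ and $x$, suffice.
\end{proof}

\begin{proposition}\label{pr:certify}
Let $z$ be a vertex, and let $D=\max\{d(z,c):c\in C_\pi(G)\}$. Given $z$, but neither $D$ nor $\delta$, one can compute in $\cO(m)$ time an enclosing ball of radius at most $D+7\delta+2$.
\end{proposition}
\begin{proof}
Pick $v\in F_\pi(z)$ and a shortest path $P=(y_0=z,y_1,\dots,y_q=v)$. By \eqref{eq:far}, $(v,q)$ is an enclosing ball. We look for an early vertex of $P$ whose farthest vertices lie behind it.

One BFS started from all of $P$ gives, for every vertex $u$, a closest vertex $y_{j(u)}$ of $P$ and the distance $e(u)=d(u,y_{j(u)})$. Another BFS gives the distances to $v$. For real $s$, define
\[
\varphi(s)=\max_{u\in S}\pi(u)\bigl(e(u)+j(u)-s\bigr),\qquad
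\psi(s)=\max_{u\in S}\pi(u)\bigl(d(u,v)-q+s\bigr).
\]
These functions are piecewise linear, $\varphi$ is strictly decreasing, $\psi$ is strictly increasing, and $\psi(0)\le r_\pi(z)\le\varphi(0)$. So they agree at a unique point $s_0\ge0$. Since $s_0$ is the minimizer of $\max\{\varphi,\psi\}$, it is found in $\cO(n)$ time by linear programming in two variables.

\begin{claim}\label{cl:cross}
With $s_1=D+6\delta+2$, we have $\min\{q,s_0\}<s_1$.
\end{claim}
Assume $q\ge s_1$. Every $u\in S$ satisfies $d(z,u)\le R/\pi(u)+D$. By Lemma~\ref{lem:proj},
\[
e(u)+j(u)-s_1\le d(z,u)+4\delta+1-s_1<R/\pi(u),
\]
and so $\varphi(s_1)<R$. Next, $y_{s_1}$ is at distance at least $6\delta+2$ from every center. By Lemmas~\ref{lem:violated} and~\ref{lem:basic}, some $u\in S$ satisfies
\[
R/\pi(u)<d(y_{s_1},u)-2\delta\le\max\{d(z,u)-s_1,\ d(v,u)-q+s_1\}.
\]
The first term of the maximum is less than $R/\pi(u)$. Hence $\psi(s_1)>R>\varphi(s_1)$, that is, $s_0<s_1$. $\diamond$

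\smallskip
If $s_0\ge q$, we return $(v,q)$, whose radius is less than $s_1$. Otherwise, let $s$ be the least integer larger than $s_0$, so that $s\le\min\{q,s_1\}$. Pick $w\in F_\pi(y_s)$. By the triangle inequality,
\[
\pi(w)d(y_s,w)=r_\pi(y_s)\ge\psi(s)>\varphi(s).
\]
If $j(w)\ge s$, then $d(y_s,w)\le e(w)+j(w)-s$, which contradicts this inequality. Thus $j(w)<s$, and $d(y_s,w)\le e(w)+s-j(w)$. On the other hand, $d(v,w)\ge e(w)+q-j(w)-4\delta-1$ by Lemma~\ref{lem:proj}. Therefore
\[
q+d(y_s,w)-d(v,w)\le s+4\delta+1\le D+10\delta+3 .
\]
By \eqref{eq:far}, $(w,d(y_s,w))$ is an enclosing ball. Applying Lemma~\ref{lem:lens} to it and to $(v,q)$ gives a radius of at most $D/2+7\delta+2$.
\end{proof}

\subsection{Shrinking the ball}\label{shrink}

We can now use the halving step in its exact form.

\begin{lemma}\label{lem:halve}
From an enclosing ball $(x,\rho)$, one can compute in $\cO(m)$ time, without knowing $\delta$, an enclosing ball $(x',\rho')$ such that $\rho'-(4\delta+1)\le\frac12\bigl(\rho-(4\delta+1)\bigr)$.
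\end{lemma}
\begin{proof}
Pick $v\in F_\pi(x)$. By \eqref{eq:far}, we may apply Lemma~\ref{lem:lens} to $(x,\rho)$ and $(v,d(x,v))$. Here $\omega=\rho$, so $\rho'\le(\rho+1)/2+2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Theorem~\ref{th:coarse} and Proposition~\ref{pr:certify} give, in $\cO(m)$ time, an enclosing ball of radius $\rho_0\le1050\max\{1,2\delta\}+7\delta+2<2^{11}\max\{1,2\delta\}$. After $i$ applications of Lemma~\ref{lem:halve}, the radius is an integer
\[
\rho_i\le4\delta+1+2^{-i}\rho_0 .
\]
For (\ref{it:linear}), take $i=12+\lceil\log_2(1/\varepsilon)\rceil$. Then $\rho_i\le4\delta+1+\varepsilon\max\{\frac12,\delta\}$. This is the desired bound if $\delta\ge\frac12$. If $\delta=0$, then $\rho_i\le1$ by integrality.

For (\ref{it:log}), take $i=\lceil\log_2(\rho_0+1)\rceil=\cO(\log(\delta+2))$. Then $\rho_i<4\delta+2$, and so $\rho_i\le4\delta+1$.

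For (\ref{it:binary}), we give a sharper analysis of the algorithm of~\cite{CDEHV}, using an argument in the spirit of~\cite{CE}. Pick any vertex $z$, then $v\in F_\pi(z)$, then $w\in F_\pi(v)$. Let $q=d(v,w)$, and output $x\in I(v,w)$ with $d(v,x)=\lfloor q/2\rfloor$. Since $q\le d(v,z)+d(z,w)\le2d(v,z)$, there is a vertex $y\in I(v,z)$ with $d(v,y)=\lceil q/2\rceil$. Every $u\in S$ satisfies $d(v,u)\le q$ and $d(z,u)\le d(z,v)$, so Lemma~\ref{lem:basic} gives $d(y,u)\le\lceil q/2\rceil+2\delta$. Thus $R\le\lceil q/2\rceil+2\delta$. A center $c$ is within distance $R$ of both $v$ and $w$. By Lemma~\ref{lem:basic} again, $d(x,c)\le R-\lfloor q/2\rfloor+2\delta\le4\delta+1$.
\end{proof}

\section{Optimality of the factor four}\label{lower}

To prove Theorem~\ref{th:lower}, we build a graph of hyperbolicity about $k/2$ with a family of terminals. The terminals are pairwise at distance $2k$, and every vertex is at distance at least $2k$ from one of them. Vertices will be vectors, with one coordinate per terminal. An adjacency rule controls the hyperbolicity, and a sparsity condition keeps every vertex far from some terminal.

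\subsection{An auxiliary graph}

Fix an integer $h\ge1$, and let $k=h^2$ and $N=2^{2k}+1$. The vertices of the graph $Z$ are the vectors $a\in\mathbb{Z}_{\ge0}^N$ with $a_i+a_j\le2k$ for all $i\ne j$. We write $\|\cdot\|$ for the maximum norm. Two vertices $a,b$ are adjacent if $\|a-b\|=1$ and
\begin{equation}\label{eq:rule}
a_i+a_j\ge k\qquad\text{whenever }b_i=a_i+1\text{ and }b_j=a_j-1 .
\end{equation}
The rule is symmetric, because $a_i+a_j=b_i+b_j$ for such $i,j$. Clearly $d_Z(a,b)\ge\|a-b\|$.

\begin{lemma}\label{lem:walk}
Let $a,b\in Z$ and $\Lambda=\max\{k,\|a-b\|\}$. There are vertices $w(0)=a,w(1),\dots,w(\Lambda)=b$ of $Z$ such that consecutive ones are equal or adjacent, and $w_i(t)\le\max\{a_i,b_i\}$ for all $i$ and $t$.
\end{lemma}
\begin{proof}
For $0\le t\le\Lambda$, let
\begin{align*}
\alpha_i(t)&=\max\{a_i-t,\ b_i-(\Lambda-t),\ \min\{a_i,b_i\}\},\\
\beta_i(t)&=\min\{a_i+t,\ b_i+(\Lambda-t),\ \max\{a_i,b_i\}\}.
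\end{align*}
As $|a_i-b_i|\le\Lambda$, we have $0\le\alpha_i(t)\le\beta_i(t)$. Both numbers equal $a_i$ for $t=0$, and $b_i$ for $t=\Lambda$. Let $w_i(t)$ be the point of $[\alpha_i(t),\beta_i(t)]$ closest to $k$. It changes by at most one when $t$ increases by one.

Let $i\ne j$. Adding corresponding terms in the two definitions gives $\alpha_i(t)+\beta_j(t)\le2k$. If $w_i(t)>k$, then $w_i(t)=\alpha_i(t)$, and so $w_i(t)+w_j(t)\le2k$. The same holds by symmetry if $w_j(t)>k$, and trivially if neither exceeds $k$. Hence $w(t)\in Z$.

Suppose that \eqref{eq:rule} fails between $t$ and $t+1$: coordinate $i$ increases, coordinate $j$ decreases, and their sum is less than $k$. Then both coordinates are less than $k$ at both times, so they coincide with $\beta_i$ and $\beta_j$. An increase of $\beta_i$ forces $\beta_i(t)=a_i+t\ge t$. A decrease of $\beta_j$ forces $\beta_j(t+1)=b_j+\Lambda-t-1$, whence $\beta_j(t)\ge\Lambda-t$. The sum is thus at least $\Lambda\ge k$, a contradiction.
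\end{proof}

\begin{lemma}\label{lem:detour}
Let $b,e\in Z$ and $i\ne j$. If $(e_i-b_i)+(b_j-e_j)>k$, then $d_Z(b,e)\ge k-b_i-e_j$.
\end{lemma}
\begin{proof}
Consider a shortest $(b,e)$-path. If one of its vertices $w$ satisfies $w_i+w_j\ge k$, then its length is at least $(w_i-b_i)+(w_j-e_j)\ge k-b_i-e_j$. Otherwise, by \eqref{eq:rule}, the difference $w_i-w_j$ changes by at most one along each edge. Its total change exceeds $k$, and hence so does the length.
\end{proof}

\subsection{Keeping the sparse vectors}

Let $Y$ be the set of all $a\in Z$ such that
\[
|\{i:a_i\ge t\}|\le2^{2k-t}\qquad\text{for }t=1,\dots,2k .
\]
We build a graph $H$ from the vertex set $Y$ as follows. Any two distinct $a,b\in Y$ with $d_Z(a,b)\le h+2$ are joined by a path of length $d_Z(a,b)$, whose internal vertices are new.

\begin{lemma}\label{lem:dist}
For all $a,b\in Y$, we have $d_Z(a,b)\le d_H(a,b)\le\max\{k,\|a-b\|\}+4h$.
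\end{lemma}
\begin{proof}
The lower bound holds by construction. For the upper bound, take the sequence of Lemma~\ref{lem:walk}. For one of its terms $w$, let $w^-$ be obtained by subtracting one from every positive coordinate. Then $w^-\in Z$ and $d_Z(w,w^-)\le1$. Moreover $w^-\in Y$. Indeed, for $t\ge1$, the inequality $w^-_i\ge t$ implies $\max\{a_i,b_i\}\ge t+1$. This holds for at most $2\cdot2^{2k-t-1}$ indices if $t<2k$, and for none if $t=2k$.

Since $\Lambda\le2h^2$, we can cut the sequence into at most $2h$ pieces of at most $h$ steps each. Replace every internal cut point $w$ by $w^-$. The two ends of a piece with $s$ steps are now in $Y$, at distance at most $s+2\le h+2$ in $Z$, and hence also in $H$. Summing over the pieces gives $d_H(a,b)\le\Lambda+4h$.
\end{proof}

\begin{lemma}\label{lem:hyp}
The graph $H$ is connected, and its hyperbolicity $\delta$ satisfies $2\delta\le k+12h+8$.
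\end{lemma}
\begin{proof}
Connectivity follows from Lemma~\ref{lem:dist}. Write $d=d_H$. For $a,b,c,e\in Y$, let $M=\max\{d(a,c)+d(b,e),\ d(a,e)+d(b,c)\}$. We first prove that
\begin{equation}\label{eq:Y}
d(a,b)+d(c,e)\le M+k+8h .
\end{equation}
The triangle inequalities through $c$ and through $e$ give $2d(a,b)\le2M$. So, if $\|c-e\|\le k$, then \eqref{eq:Y} follows from Lemma~\ref{lem:dist}. The case $\|a-b\|\le k$ is symmetric.

Assume that both norms exceed $k$. Exchanging $a$ with $b$, or $c$ with $e$, does not change $M$. We may thus write $\|a-b\|=a_i-b_i$ and $\|c-e\|=c_j-e_j$. Let $\Sigma$ be the sum of these two norms. By Lemma~\ref{lem:dist}, it suffices to show that $M\ge\Sigma-k$. With $\theta=(e_i-b_i)+(b_j-e_j)$, we have
\[
d(a,e)+d(b,c)\ge(a_i-e_i)+(c_j-b_j)=\Sigma-\theta ,
\]
which settles the case $\theta\le k$. If $\theta>k$, then $i\ne j$, and so $c_i\le2k-c_j$. Lemma~\ref{lem:detour} then gives
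\[
d(a,c)+d(b,e)\ge(a_i+c_j-2k)+(k-b_i-e_j)=\Sigma-k .
\]
This proves \eqref{eq:Y}.

Every vertex of $H$ is within distance $(h+2)/2$ of $Y$. Replacing four vertices by closest vertices of $Y$ changes each of the three distance sums by at most $2h+4$. Hence $2\delta\le k+8h+2(2h+4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\mathbf 1_i$ be the $i$th unit vector, and define the terminals $s_i=2k\mathbf 1_i\in Y$. For $i\ne j$, the vectors $(2k-t)\mathbf 1_i+t\mathbf 1_j$ with $0\le t\le2k$ belong to $Y$ and form a path of $Z$. Therefore $d_H(s_i,s_j)=2k$.

Every vertex $x$ of $H$ lies on one of the paths used to build $H$, say with ends $a,b\in Y$. Each of $a$ and $b$ has at most $2^{2k-1}$ positive coordinates. As $N>2^{2k}$, there is an index $i$ with $a_i=b_i=0$. Then
\[
d_H(x,s_i)\ge\min\{d_H(a,s_i),d_H(b,s_i)\}\ge2k .
\]

Obtain $G$ from $H$ by attaching a pendant path of length $Q=\diam(H)$ to every terminal. This preserves the hyperbolicity $\delta$: among four distinct vertices, replacing a leaf by its neighbor lowers all three sums by one. In $G$, every vertex is still at distance at least $2k$ from some terminal. For $\pi\equiv1$, every vertex $x$ satisfies $r_\pi(x)\ge Q+2k$, and every terminal achieves equality. So all terminals are centers, and a ball containing $C_\pi(G)$ has radius at least $2k$.

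By Theorem~\ref{th:main}(\ref{it:binary}), $2h^2=2k\le4\delta+1$. Thus $\delta$ tends to infinity with $h$, and $h=\cO(\sqrt\delta)$. By Lemma~\ref{lem:hyp}, $2k\ge4\delta-24h-16=4\delta-\cO(\sqrt\delta)$.
\end{proof}

Chepoi and Estellon~\cite{CE} proved that pairwise intersecting balls in a $\delta$-hyperbolic graph have a common vertex once their radii are increased by $2\delta$. The balls $B_k(s_i)$ require an increase of $k\ge2\delta-\cO(\sqrt\delta)$, so the factor $2$ in their result is optimal too.

\section{Exact algorithms}\label{exact}

We now insert Theorem~\ref{th:main} into the framework of~\cite{Duc}. Let $\gamma_G(\rho)$ be the maximum number of vertices in a ball of radius $\rho$. A graph is \emph{weakly bridged} if its balls are convex and each induced $5$-cycle has a common neighbor. It is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A bipartite graph is \emph{bipartite Helly} if the same holds for the intersections of balls with the two color classes. The following two subroutines are quoted from~\cite{Duc}, and they are used only in this section.

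\begin{lemma}[see Lemma 4.4 in~\cite{Duc}]\label{lem:wb}
Given a weakly bridged graph $G$, a profile $\pi$ and a vertex $v\notin C_\pi(G)$, one can find in $\cO(m)$ time a vertex $u$ with $r_\pi(u)<r_\pi(v)$ that is strictly closer to $C_\pi(G)$ than $v$ is.
\end{lemma}

\begin{lemma}[see the proof of Theorem 4.8 in~\cite{Duc}]\label{lem:helly}
Given a Helly or bipartite Helly graph, a profile, and an enclosing ball of radius $\rho\ge1$, one can find a center in $\cO(\rho^3m\log n)$ time.
\end{lemma}

\begin{theorem}\label{th:exact}
Without knowing $\delta$, one can solve \textsc{Weighted Center}
\begin{enumerate}
\item in $\cO(\gamma_G(4\delta+1)\,m)$ time on every graph;
\item in $\cO((\delta+1)m)$ time on weakly bridged graphs;
\item in $\cO((\delta+1)^3m\log n)$ time on Helly graphs and on bipartite Helly graphs.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{th:main}(\ref{it:log}) yields an enclosing ball $(x,\rho)$ with $\rho\le4\delta+1$, in $\cO(m\log(\delta+2))$ time. This is within all three bounds, since $\gamma_G(4\delta+1)\ge\min\{n,4\delta+2\}\ge\delta$. For (1), evaluate $r_\pi$ at each vertex of the ball by a BFS. For (2), iterate Lemma~\ref{lem:wb} from $x$, and stop when it fails to return a better vertex within its time bound. A center is reached after at most $\rho$ iterations. For (3), apply Lemma~\ref{lem:helly}.
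\end{proof}

The corresponding bounds in~\cite{Duc} are $\cO((\gamma_G(124\delta+21)+\delta\log^2n)m)$, $\cO(\delta m\log n)$ and $\cO(\delta^3m\log^2n)$.

\section{Perspectives}\label{persp}

Theorems~\ref{th:main} and~\ref{th:lower} identify $4$ as the threshold for enclosing the weighted centers in a ball of radius proportional to $\delta$: every larger factor is achievable in linear time, and every smaller one is impossible. Two gaps remain. We reach the exact radius $4\delta+1$ in linear time only for binary profiles or bounded $\delta$, and we do not know whether the factor $\log(\delta+2)$ can be avoided in general. We also do not know whether the term $\cO(\sqrt\delta)$ in Theorem~\ref{th:lower} can be replaced by a constant.

Finally, Theorem~\ref{th:lower} concerns balls that contain all the centers. It leaves open whether a vertex substantially closer than $4\delta$ to at least one center can be found in linear time.

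\end{document}
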